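# FTRL Takes Doubly Exponential Time in Two-Player Potential Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how long follow the regularized leader (FTRL) can take to reach an $\epsilon$-Nash equilibrium of an $m\times m$ potential game. The best known lower bound is $2^{\Omega(m\log m)}$, for $\epsilon=1/\mathrm{poly}(m)$. We raise it to $(1/\epsilon)^{2^{\Omega(m)}}$. This holds for permutation-invariant regularizers and all learning rates $\eta/t^\alpha$ with $\alpha\in[0,1)$. For the standard regularizers, $\epsilon$ may be a constant. We also prove a doubly exponential upper bound for FTRL with any Hölder continuous regularizer, without lazy or alternating updates. For multiplicative weights with a small constant learning rate $\eta$, the two bounds show that the worst case is $\eta^{-1}(1/\epsilon)^{2^{\Theta(m)}}$.

## 1 Introduction

In a potential game, one function records the incentives of all players, and FTRL with a small constant learning rate never decreases it. The same is therefore true of its best-known instance, multiplicative weights update (MWU). Progress can still be slow, because FTRL responds to cumulative utilities and may ignore the currently best action for a long time.

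Anagnostides, Panageas, Patris, and Sandholm (2026a) turned this inertia into a lower bound of $2^{\Omega(m\log m)}$ rounds for $m\times m$ games, at accuracy $1/\mathrm{poly}(m)$. Their upper bound, $\exp(O(1/\epsilon^2))$, concerns modified dynamics in which the players alternate and skip updates of small benefit. This leaves the following question.

> *What is the worst-case running time of unmodified FTRL in an $m\times m$ potential game?*

### 1.1 Our results

The answer is doubly exponential in $m$. Throughout, payoffs lie in $[-1,1]$, updates are simultaneous, and the learning rate is $\eta/t^\alpha$ for a fixed $\alpha\in[0,1)$. We start with the upper bound, stated precisely in Theorem 3.1.

**Theorem 1.1.** *In every $m\times m$ potential game, FTRL with a Hölder continuous regularizer and small enough $\eta$ reaches an $\epsilon$-Nash equilibrium within $\exp(2^{O(m)}/\epsilon^3)$ rounds. For $\alpha=0$, the bound improves to $(1/\epsilon)^{2^{O(m)}}$.*

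Here the dependence on $\eta$ and on the Hölder parameters is suppressed. Our main result, stated precisely in Theorem 4.1, is that the double exponential is necessary.

**Theorem 1.2.** *There are $m\times m$ identical-interest games in which FTRL needs $(1/\epsilon)^{2^{\Omega(m)}}$ rounds to reach an $\epsilon$-Nash equilibrium, for every $\eta>0$. For the entropic, Euclidean, and Tsallis regularizers, this holds for all $\epsilon$ below a constant independent of $m$. For any permutation-invariant regularizer of range $R$, it holds for all $\epsilon\le 1/\mathrm{poly}(R)$.*

**Corollary 1.3.** *For MWU with constant learning rate $\eta\le1/4$, large $m$, and $\epsilon$ below an absolute constant, the worst-case time to reach an $\epsilon$-Nash equilibrium is*
$$\eta^{-1}(1/\epsilon)^{2^{\Theta(m)}}.$$
*For fixed $\alpha\in(0,1)$, fixed $\eta\le1/4$, and $2^{-m}\le\epsilon\le\epsilon_0(\alpha)$, it is $2^{2^{\Theta(m)}}$.*

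Anagnostides et al. (2026a) proved a doubly exponential bound for fictitious play, using many players and an exponentially large payoff table. They asked whether FTRL with a small learning rate admits such a bound. Theorem 1.2 gives one with two players and $m^2$ payoffs. Unlike their two-player construction, ours needs simultaneous updates, because it uses the fact that both players have the same iterates.

### 1.2 Related work

**Learning in potential games.** Kleinberg et al. (2009) and Palaiopanos et al. (2017) studied the asymptotic convergence of MWU. The lower bound of Anagnostides et al. (2026a) builds on the spiral of Panageas et al. (2023). From the former we take the division of time into periods, the relation between cumulative gaps and probabilities, and the potential property, which we extend to decaying learning rates.

Anagnostides et al. (2026b) showed that continuous-time Euclidean FTRL converges in finite potential games, but can fail to converge on a smooth non-analytic objective. Their counterexample has unused coordinates that take turns being profitable. The *observers* of Section 4 are a finite-game version of that idea.

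**Long trajectories.** Šíma and Orponen (2001) built binary counters in continuous-time symmetric Hopfield networks. Kaznatcheev et al. (2020) gave exponentially long ascents for path-structured objectives. Our *gears* are a counter in the same spirit. Synchronized play, and auxiliary actions that install initial scores, appear in the zero-sum lower bounds of Wang (2025) and Abernethy et al. (2026).

**Near-critical values.** Lemma 3.4 is an elementary variant, for bilinear functions, of the quantitative Sard theorem (Yomdin, 1983; D'Acunto and Kurdyka, 2021).

## 2 Preliminaries

### 2.1 FTRL and regularizers

A player with $m$ actions observes utility vectors $u^{(1)},u^{(2)},\dots$ with partial sums $U^{(t)}$. FTRL starts at the minimizer of a regularizer $\mathcal R$ on the simplex $\Delta_m$ and then plays
$$x^{(t+1)}=\arg\max_{x\in\Delta_m}\Big\{\langle x,U^{(t)}\rangle-\mathcal R(x)/\eta^{(t)}\Big\},\qquad \eta^{(t)}=\eta/t^\alpha. \tag{1}$$
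We assume that $\mathcal R$ is continuous and $1$-strongly convex in a norm $\|\cdot\|\ge\|\cdot\|_\infty$. We normalize its minimum to $0$ and write $R$ for its maximum. The *gap* of action $a$ is $\mathrm{Gap}^{(t)}[a]=\max_b U^{(t)}[b]-U^{(t)}[a]$.

For the upper bound, $\mathcal R$ is *$(H,q)$-Hölder*, with $H\ge1$ and $q\in(0,1]$:
$$|\mathcal R(x)-\mathcal R(x')|\le H\|x-x'\|_1^q .$$
In particular $R\le 2H$. For the lower bound, $\mathcal R$ is permutation invariant, and we set
$$R_0=\min\{\mathcal R(x):\max_a x[a]\ge1/4\},\qquad \kappa=R/R_0 .$$
For $m\ge8$, strong convexity gives $R_0\ge1/128$, so $\kappa\le128R$.

**Example 2.1.** The entropic regularizer, which gives MWU, is $(O(m),1/2)$-Hölder. It has $R=\log m$ and $R_0\ge\frac14\log m-\log2$, so $\kappa\le8$ for $m\ge256$. The Euclidean regularizer is $(1,1)$-Hölder with $\kappa\le64$. Tsallis entropy of index $q\in(0,1)$ is $(O_q(m),q)$-Hölder, and $1/\kappa\ge1-(3/4)^q-m^{q-1}$.

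### 2.2 Games and solution concepts

In a two-player *potential game*, every unilateral change in utility equals the change in $\Phi(x,y)=x^\top Py$, for some matrix $P$. Subtracting $P[1,1]$ from all entries puts them in $[-4,4]$. Shifting a utility vector by a constant does not affect (1), so we may take the utility vectors to be $Py$ and $P^\top x$.

The *Nash gap* of $(x,y)$ is the largest gain from a unilateral deviation. An *$\epsilon$-Nash equilibrium* is a profile with Nash gap at most $\epsilon$. We write $L$ for the smoothness constant of $\Phi$ in the norm $\|(x,y)\|^2=\|x\|^2+\|y\|^2$. For MWU, $L\le4$.

Both players use the same regularizer and learning rate. Constants in $O(\cdot)$ are absolute from now on, and notation introduced in Section 3 or 4 is local to that section and its appendix.

## 3 Doubly exponential upper bound

**Theorem 3.1.** *Let $\mathcal R$ be $(H,q)$-Hölder, let $\eta\le\min\{1,1/L\}$, and let $\epsilon\le1/2$. Then some iterate among the first $T$ is an $\epsilon$-Nash equilibrium, where*
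$$\log T\le\frac{\log(1/\eta)}{1-\alpha}+2^{O(m)}\left(\frac{\log(H/\epsilon)}{q(1-\alpha)}+\frac{\alpha H}{\epsilon^3}\right).$$

The proofs for this section are in Appendix A. Write $z_t=(x^{(t)},y^{(t)})$ and $\mathcal R(z)=\mathcal R(x)+\mathcal R(y)\in[0,4H]$. Abbreviate $\Phi_t=\Phi(z_t)$ and $\mathcal R_t=\mathcal R(z_t)$, and define
$$c_t=1/\eta^{(t)},\qquad s_t=c_t/t,\qquad\beta_t=c_t-c_{t-1},\qquad\Psi_t=\Phi_t-\beta_t\mathcal R_t .$$
For $t\ge2$, both $\beta_t$ and $\beta_t/s_t=t(1-(1-1/t)^\alpha)$ are nonincreasing, and $\beta_t\le2\alpha s_t$.

Let $S_t(z)$ be the suboptimality of $z$ in (1), summed over the two players. It is convex, and $S_t(z)\ge\frac{c_t}2\|z-z_{t+1}\|^2$. The first lemma shows that $\Psi$ is monotone.

**Lemma 3.2.** *For $t\ge2$,* $\ \Psi_{t+1}-\Psi_t\ge\Phi_{t+1}-\Phi_t-\beta_t(\mathcal R_{t+1}-\mathcal R_t)\ge S_t(z_t)$.

**Near-critical points.** For $p=(z,\lambda_1,\lambda_2)\in\Delta_m^2\times[-4,4]^2$ and an action $a$ of player $i$, let $g[a]=\nabla\Phi(z)[a]-\lambda_i$. Summing over all $2m$ actions, define
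$$E_\ell(p)=\sum_a|g[a]|\min\{z[a],\ell\}\qquad(0<\ell\le1).$$
When $\Psi$ grows little over a block of rounds, the average strategy in that block has small $E_\ell$.

**Lemma 3.3.** *Let $W=\{t_1+1,\dots,t_2\}$ with $t_1\ge1$, let $n=|W|$, and let $D=\Psi_{t_2+1}-\Psi_{t_1+1}$. Let $\bar z$ and $\bar\Phi$ be the averages of $z_t$ and $\Phi_t$ over $W$. Then*
$$|\bar\Phi-\Phi(\bar z)|\le D+2H(\beta_{t_1+1}-\beta_{t_2}).$$
*Moreover, some $p=(\bar z,\lambda_1,\lambda_2)$ satisfies $E_\ell(p)\le D+8H(m\ell)^qc_{t_2}/n$ for all $\ell$.*

At such points, the potential is close to one of exponentially many values.

**Lemma 3.4.** *Let $N=2^{6m+4}$. There is a set $\mathcal V\subset[-4,4]$ of size at most $N$, and a set $\mathcal S\subset[0,\infty)$ of size at most $2N^2$ containing all distances between points of $\mathcal V$, such that for every $p=(z,\lambda_1,\lambda_2)$:*

*(a) $\operatorname{dist}(\Phi(z),\mathcal V)\le8m^2E_1(p)$.*

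*(b) If $\ell\le1/2$, $s>0$, and $\mathcal S$ does not meet $(s,(3m/\ell)^2E_1(p)]$, then $\operatorname{dist}(\Phi(z),\mathcal V)\le2E_\ell(p)+2s$.*

Part (a) forces $\Psi_t$ to stay near a single point of $\mathcal V$ for long stretches. When $s_t$ is far from $\mathcal S$, part (b) shows that too little potential is left for the iterates to move much. An iterate that stays nearly fixed while time grows by a factor of order $1/\epsilon$ is an approximate equilibrium.

## 4 Doubly exponential lower bound

Put $\sigma=(1-\alpha)/2$ and $t_*=\max\{1,(R_0/2\eta)^{1/(1-\alpha)}\}$.

**Theorem 4.1.** *There are absolute constants $C$ and $m_0$ with the following property. Let $m\ge m_0$, $\eta>0$, $\alpha\in[0,1)$, and $\epsilon\le(2\kappa)^{-C/(1-\alpha)^2}$. There is a symmetric matrix $A\in[-1,1]^{m\times m}$, depending only on $m$, $\alpha$, and $\epsilon$, such that no FTRL iterate in the game $(A,A)$ is an $\epsilon$-Nash equilibrium up to round*
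$$t_*\cdot(1/\epsilon)^{(1-\alpha)\,2^{\lfloor m/400\rfloor}/60}.$$

By symmetry, the two players have the same iterate $x$ in every round. Its Nash gap is $\max_a(Ax)[a]-x^\top Ax$. The lemmas below are proved in Appendix C.

**Removing the regularizer.** Let $G$ be a symmetric matrix and $x^\circ$ a distribution on its actions. For a measurable path of distributions $x(t)$, $t\ge1$, define the *counts* $X(t)=x^\circ+\int_1^tx$ and the *scores* $GX(t)$. An action is *live* at time $t$ if its score is within $\delta t^{1-\sigma}$ of the largest score. The path is a *$\delta$-run* if it is always supported on live actions. Runs are a form of weakened fictitious play (Leslie and Collins, 2006).

Call $(G,x^\circ)$ *$(\delta,T)$-hard* if $G$ has entries in $[-1,1]$ and the following holds for every $t\in[1,T]$ and every $\delta$-run on $[1,t]$: each distribution on the actions live at time $t$ has Nash gap at least $\delta$.

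**Lemma 4.2.** *There is an absolute constant $c>0$ with the following property. Let $(G,x^\circ)$ be $(\delta,T)$-hard with $m'$ actions and $\delta\le1$. Let $m\ge11m'+2$, $\nu=c\delta$, and $0<g\le\frac1{50}(\nu^2/\kappa)^{1/\sigma}$. Then there is a symmetric $A\in[-1,1]^{m\times m}$, built from $G,x^\circ,\nu,g$ alone, in which every FTRL iterate up to round $t_*T$ has Nash gap greater than $g^2$.*

**Overview of the hard game.** A *dial* moves around a cycle, taking one step each time $t$ is multiplied by about $r^4$. Three *observers* watch it. At every moment one observer is highly profitable, but all three have poor cumulative utility.

Each step of the dial must raise the potential, and a chain of $n$ *gears* pays for this. Each gear moves once for every two moves of the previous one and gains three times as much per move. The chain therefore drives $2^n$ steps. Its payoffs are exponentially small and initially invisible to FTRL, so the dial first travels along a path with larger payoffs, the *fuse*. A concave penalty makes a single mixed strategy hold the dial and all the gears at once.

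**Actions.** Let $n$ and $r$ exceed a large absolute constant, with $r^{3\sigma}\ge16$. Write $k_+=\max\{k,0\}$. There are three observers $o_0,o_1,o_2$ and blocks $0,\dots,n$. The blocks have target masses $p_0=1/2$ and $p_i=1/(2n)$ for $i\ge1$.

- Block $0$ is the dial. It consists of the fuse $d_{-4n-2},\dots,d_{-1}$ and a cycle $d_0,\dots,d_{29}$. For $k\ge0$ we write $d_k=d_{k\bmod30}$. The actions $d_k$ and $d_{k+1}$ are *adjacent*. Action $d_k$ has *position* $k_+\bmod30$, *label* $k\bmod3$, and *weight* $w_k=2^{(-k)_+}$.
- Block $i\ge1$ is gear $i$. It has one action for each position in $\mathbb Z_{30}$.

**Payoffs.** Define $F$ on $\mathbb Z_{30}$ by $F(j)=\min\{j,3j\}$ for $|j|\le5$, and $F(j)=-40$ at all other residues. A *linear term* $v$ adds $v(a)+v(a')$ to entry $(a,a')$. On non-observers, the symmetric matrix $\tilde G$ is the sum of four parts.

1. *Mass:* the entry $-r^216^n\langle e_i-p,e_{i'}-p\rangle$ between any action of block $i$ and any action of block $i'$, where $e_0,\dots,e_n$ are the unit vectors.
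2. *Dial:* a barrier $-r^4\max\{w_k,w_l\}$ between distinct non-adjacent $d_k$ and $d_l$, and the linear term $-w_k$ on each fuse action $d_k$.
3. *Gears:* the entry $3^iF(b-2a)/(p_ip_{i+1})$ between position $b$ of block $i$ and position $a$ of block $i+1$, for $0\le i<n$. Position $b$ of block $n$ has the linear term $3^nF(b)/p_n$.
4. *Reset:* the entry $-5^n$ between each $d_k$ with $k\le-3n$ and each gear action with nonzero position.

The entry between $o_j$ and a dial action with label $j$ is $(r^5-r^{17})16^n$. Every other entry involving an observer is $r^516^n$. Set $G=\tilde G/(r^{17}16^n)$ and $\delta=r^{-18}$.

The distribution $x^\circ$ puts masses $r^{-7}$, $r^{-2}$, and $\frac12-r^{-2}-r^{-7}$ on $d_{-4n-2}$, $d_{-4n-1}$, and $d_{-4n}$, respectively. It puts mass $p_i$ on position $0$ of gear $i$.

**Periods.** For a $\delta$-run, set $T_{-4n}=1$, and let $T_{K+1}$ be the first time $t>T_K$ with $X(t)[d_K]=t/r^2$. *Period $K$* is $[T_K,T_{K+1}]$. We locate the gears using the integer intervals $I_i(K)=[\underline b_i(K),\overline b_i(K)]$ and $J_i(K)=[\underline b_i(K-1),\overline b_i(K)]$, where
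$$\underline b_i(K)=\lfloor(K-i)_+/2^i\rfloor,\qquad\overline b_i(K)=\lfloor(K+1)_+/2^i\rfloor .$$
The next lemma says that a gear prefers to be in $I_i$ whenever its two neighbors are in $J_{i\pm1}$.

**Lemma 4.3.** *Let $i\ge1$, and let $b\in\mathbb Z_{30}$ lie outside $I_i(K)$ modulo $30$. There is $b^*\in I_i(K)$ such that, for all $a\in J_{i+1}(K)$ and $c\in J_{i-1}(K)$,*
$$3F(b-2a)+F(c-2b)\le3F(b^*-2a)+F(c-2b^*)-1 .$$

**Lemma 4.4.** *Let $-4n\le K\le2^n$. Throughout period $K$ of any $\delta$-run, no observer is live, and no dial action other than $d_K,d_{K+1}$ is live. If $K\ge-3n-1$, the live positions of gear $i$ lie in $I_i(K)$ modulo $30$. Moreover,*
$$r^4/30\le T_{K+1}/T_K\le10r^4 .$$

**Proof of Theorem 4.1.** In period $K$, no live action has label $K+2\bmod3$. Against any distribution on live actions, the observer with that label earns $r^516^n$ in $\tilde G$. The distribution earns $O(r^416^n)$ against itself. Its Nash gap in $G$ is therefore at least $r^{-12}/2\ge\delta$. Since $T_{2^n}\ge r^{3\cdot2^n}$, the pair $(G,x^\circ)$ is $(\delta,r^{3\cdot2^n})$-hard.

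Take $n=\lfloor m/400\rfloor$. Then $G$ has $m'=34n+35$ actions, and $m\ge11m'+2$. Set $r=\epsilon^{-\sigma/80}$ and $g=r^{-39/\sigma}$. For large $C$, the number $r$ exceeds $\kappa$ and the required absolute constants, and $r^{3\sigma}\ge16$. Hence $\nu^2/\kappa\ge r^{-38}$, and Lemma 4.2 applies. Finally, $g^2>\epsilon$ and $r^3\ge(1/\epsilon)^{(1-\alpha)/60}$. ∎

Corollary 1.3 follows from Theorems 3.1 and 4.1 and Example 2.1.

## 5 Conclusions and future research

FTRL reaches an approximate equilibrium of a two-player potential game in doubly exponential time, and this much time can be necessary. For a constant learning rate, our bounds also match in their dependence on $\epsilon$. For $\alpha>0$ they do not, once $\epsilon$ is much smaller than $2^{-O(m)}$. Our lower bound does not cover alternating updates, players with different regularizers, or many-player games with binary actions.

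## Appendix A. Proofs from Section 3

**Proof of Lemma 3.2.** The first inequality holds because $\beta_{t+1}\le\beta_t$ and $\mathcal R\ge0$. From the definition of $S_t$,
$$S_t(z_t)+S_{t-1}(z_{t+1})=\langle z_{t+1}-z_t,\nabla\Phi(z_t)\rangle-\beta_t(\mathcal R_{t+1}-\mathcal R_t).$$
Since $c_{t-1}\ge L$, we have $S_{t-1}(z_{t+1})\ge\frac L2\|z_{t+1}-z_t\|^2$. Smoothness of $\Phi$ now gives the second inequality. ∎

**Proof of Lemma 3.3.** Let $e_t=S_t(z_t)$, so that $0\le e_t\le\Psi_{t+1}-\Psi_t$. Let $Q_{\tau t}=\langle z_\tau,\nabla\Phi(z_t)\rangle$. This is symmetric in $\tau$ and $t$, and $Q_{tt}=2\Phi_t$. Expanding the objectives gives
$$M_{\tau t}:=S_t(z_\tau)-S_{t-1}(z_\tau)=e_t+2\Phi_t-Q_{\tau t}+\beta_t(\mathcal R_\tau-\mathcal R_t).$$
For $\tau<t$ in $W$, it follows that
$$M_{\tau t}-M_{t\tau}=e_t-e_\tau+2(\Psi_t-\Psi_\tau)+(\beta_t-\beta_\tau)(\mathcal R_\tau+\mathcal R_t)\le2D .$$
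Telescoping from $S_{\tau-1}(z_\tau)=0$ in both directions gives
$$\sum_{\tau\in W}\big(S_{t_1}(z_\tau)+S_{t_2}(z_\tau)\big)=\sum_{\tau<t}(M_{\tau t}-M_{t\tau})+\sum_te_t\le n^2D. \tag{2}$$
Also, $\sum_\tau(S_{t_2}(z_\tau)-S_{t_1}(z_\tau))$ equals
$$\sum_{\tau,t}M_{\tau t}=n\sum_te_t+2n^2(\bar\Phi-\Phi(\bar z))+\sum_{\tau,t}(\beta_t-\beta_{t_2})(\mathcal R_\tau-\mathcal R_t).$$
By (2), this has absolute value at most $n^2D$. The first claim follows.

By (2) and convexity, $S_{t_1}(\bar z)+S_{t_2}(\bar z)\le nD$. Fix $t\in\{t_1,t_2\}$. Starting from $\bar z$, move mass $\min\{\bar z[a],\ell\}$ from each action $a$ to an action of the same player with zero gap at time $t$. This changes $\mathcal R$ by at most $4H(m\ell)^q$ and raises the objective by at most $S_t(\bar z)$. Hence
$$\sum_a\min\{\bar z[a],\ell\}\,\mathrm{Gap}^{(t)}[a]\le S_t(\bar z)+4H(m\ell)^qc_t .$$
Let $n\lambda_i$ be the change in player $i$'s largest cumulative utility from $t_1$ to $t_2$. Since $\nabla\Phi$ is linear, $ng[a]=\mathrm{Gap}^{(t_1)}[a]-\mathrm{Gap}^{(t_2)}[a]$. Adding the inequalities for $t_1$ and $t_2$ proves the second claim. ∎

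**Proof of Lemma 3.4.** Fixing a weak sign for each $g[a]$ divides $\Delta_m^2\times[-4,4]^2$ into at most $2^{2m}$ polytopes. Each has dimension at most $2m$ and is described by $4m+4$ inequalities. There are thus at most $N$ vertices in total.

For $p,p'$ in one polytope, let $B(p,p')=\sum_az[a]\,|g'[a]|$. On that polytope, $|g|$ is affine, so $B$ is affine in each argument. Also $B(p,p)=E_1(p)$. Let $\mathcal V$ consist of the values of $\Phi$ at the vertices. Let $\mathcal S$ consist of the values of $B$ on pairs of vertices of a common polytope, together with the distances between points of $\mathcal V$. Since $\Phi$ is quadratic,
$$\Phi(z)-\Phi(z')=\tfrac12\langle g+g',z-z'\rangle. \tag{3}$$

Write $p$ as a convex combination of at most $2m+1$ vertices of its polytope. The vertex $p'$ of largest weight has $z'\le(2m+1)z$ and $|g'|\le(2m+1)|g|$ coordinatewise. Then (3) gives (a).

For (b), call a vertex *heavy* if its weight is at least $\ell/(3m)$. Write $p=(1-\ell')p^{\rm h}+\ell'p^{\rm l}$, where $p^{\rm h}$ combines the heavy vertices and $p^{\rm l}$ combines the others. Then $\ell'\le\ell\le1/2$. Consequently $|g^{\rm h}|\le2|g|$ and $|z-z^{\rm h}|=\ell'|z^{\rm l}-z^{\rm h}|\le\min\{z,\ell\}$ coordinatewise. By (3), $|\Phi(z)-\Phi(z^{\rm h})|\le2E_\ell(p)$.

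On any pair of heavy vertices, $B\le(3m/\ell)^2E_1(p)$, so $B\le s$ by hypothesis. The bound $B\le s$ extends to their convex hull. By (3), $\Phi(z^{\rm h})$ is within $2s$ of the value at any heavy vertex. ∎

**Proof of Theorem 3.1.** Let $\Xi=C_1Nm^5H$ for a large absolute constant $C_1$.

*Step 1: if $t\ge2$ and $s_t\le1/H$, then some $\tau\in[t,2t]$ has $\operatorname{dist}(\Psi_\tau,\mathcal V)\le\Xi s_t$.*

Suppose not. Cover $[t,2t]$ by consecutive blocks. A block starting at $\tau$, with $d=\operatorname{dist}(\Psi_\tau,\mathcal V)$, is given length $n=\lceil C_2m^3Hc_t/d\rceil$. Here $C_2$ is large, and $C_1$ is chosen after $C_2$. Since $\Xi s_t<d=O(1)$ and $c_t\ge1$, we have $n=O(m^3Hc_t/d)$ and $n\le t$. Lemmas 3.3 and 3.4(a) give
$$d\le O(D+Hs_t)+8m^2(D+24Hmc_t/n)\le O(m^2D)+d/2 .$$
So $\Psi$ grows by $\Omega(d/m^2)$ over the block.

The numbers whose distance from $\mathcal V$ lies in $[d_0,2d_0)$ are covered by $2N$ intervals of length $d_0$. As $\Psi$ is monotone, only $O(Nm^2)$ blocks have $d\in[d_0,2d_0)$. Summing over $d_0=2^i\Xi s_t$, the total length of all blocks is $O(Nm^5Ht/\Xi)<t$. This is a contradiction.

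*Step 2: regular epochs.* Let $\zeta\in(0,1)$ be a parameter, and let $K\in[\Xi/\zeta,2\Xi/\zeta]$ be a power of two. With $C_3$ a large constant, set
$$\ell=\frac1m\Big(\frac\zeta{HK}\Big)^{1/q},\qquad\Theta=C_3HmK(3m/\ell)^2 .$$
*Epoch $j$* consists of the rounds in $[2^j,2^{j+1})$. We consider only epochs with $2^j\ge K$ and $s_{2^{j-1}}\le\epsilon/(10H)$.

Apply Step 1 with $t=2^j$, and let $v_j$ be the point of $\mathcal V$ nearest to the resulting $\Psi_\tau$, breaking ties downward. The sequence $v_j$ is nondecreasing. Write $s=s_{2^j}$. Call epoch $j$ *regular* if $v_{j-1}=v_{j+1}$ and $\mathcal S$ does not meet $[\zeta s,\Theta s]$.

In a regular epoch, monotonicity of $\Psi$ gives
$$|\Psi_t-v_j|\le2\Xi s,\qquad|\Phi_t-v_j|=O(\Xi s)\qquad(2^j\le t\le2^{j+1}). \tag{4}$$
Cut the epoch into $K$ equal blocks $W$. On each, Lemma 3.3 gives $E_1=O(HmKs)$ and $E_\ell\le D_W+16\zeta s$. Apply Lemma 3.4(b) with threshold $\zeta s$. Together with the first part of Lemma 3.3, it gives $v\in\mathcal V$ with
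$$|\bar\Phi_W-v|\le3D_W+2H(\beta_{\min W}-\beta_{\max W})+O(\zeta s).$$
By (4), $|v-v_j|=O(\Xi s)\le\Theta s$. This distance belongs to $\mathcal S$, so it is below $\zeta s$. Since $\sum_WD_W\le4\Xi s$, averaging over the blocks gives
$$\frac1K\sum_W|\bar\Phi_W-v_j|=O(\zeta s). \tag{5}$$

*Step 3: little movement.* Consider $J=J_0J_1+2$ consecutive regular epochs. They share one value $v=v_j$. By (5), there is a round $a$ in the first epoch with $\Phi_a-v\ge-O(\zeta s_a)$. Likewise, there is a round $b$ in the last epoch with $\Phi_b-v\le O(\zeta s_b)$. By Lemma 3.2,
$$\frac12\sum_{t=a}^{b-1}t\|z_{t+1}-z_t\|^2\le\sum_{t=a}^{b-1}\frac{\Phi_{t+1}-\Phi_t}{s_t}+\sum_{t=a}^{b-1}\frac{\beta_t}{s_t}(\mathcal R_t-\mathcal R_{t+1}).$$
Summation by parts bounds the second sum on the right by $8\alpha H$. With $\omega_t=1/s_t-1/s_{t-1}$, the first sum equals
$$\frac{\Phi_b-v}{s_{b-1}}-\frac{\Phi_a-v}{s_a}-\sum_{t=a+1}^{b-1}\omega_t(\Phi_t-v).$$
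The two boundary terms contribute at most $O(\zeta)$. We have $0\le\omega_t=O(1/(ts_t))$, and $\omega_t$ varies by a factor $1+O(1/K)$ within a block. By (4) and (5), the complete blocks of each epoch contribute $O(\zeta)$. The two incomplete blocks contribute $O(\Xi/K)=O(\zeta)$. Therefore
$$\sum_{t=a}^{b-1}t\|z_{t+1}-z_t\|^2=O(\alpha H+\zeta J).$$

Divide the interior epochs into $J_1$ groups of $J_0$ consecutive epochs. On some group, running from $t'$ to $t''=2^{J_0}t'$, this sum is $O(\alpha H/J_1+\zeta J_0)$. By Cauchy–Schwarz, the iterates there travel an $\ell_1$-distance
$$\mu=O\Big(m\sqrt{J_0(\alpha H/J_1+\zeta J_0)}\Big).$$
Choose $J_0=\lceil\log_2(1/\epsilon)\rceil+6$, $\zeta=\epsilon^2/(C_4m^2J_0^2)$, and $J_1=1+\lceil C_4\alpha Hm^2J_0/\epsilon^2\rceil$. For a large constant $C_4$, we get $\mu\le\epsilon/100$.

The average utility over rounds $1,\dots,t''-1$ differs from $\nabla\Phi(z_{t''})$ by at most $4\mu+16\cdot2^{-J_0}$ in each coordinate. By (1), each strategy in $z_{t''}$ is an $Rs_{t''-1}$-best response to that average. So the Nash gap of $z_{t''}$ is at most $Rs_{t''-1}+8\mu+32\cdot2^{-J_0}\le\epsilon$.

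*Step 4: counting epochs.* The first epoch we consider has index at most $\log_2K+\frac1{1-\alpha}\log_2\frac{10H}{\eta\epsilon}+O(1)$. At most $2N$ epochs have $v_{j-1}\ne v_{j+1}$. Each element of $\mathcal S$ spoils one interval of at most $1+\log_2(\Theta/\zeta)/(1-\alpha)$ epochs. So $J$ consecutive regular epochs occur among the next
$$O(N^2)\Big(J+\frac{\log(\Theta/\zeta)}{1-\alpha}\Big)$$
epochs. Substituting $\log(\Theta/\zeta)=O((m+\log(H/\epsilon))/q)$ and $J=O(\log(1/\epsilon)+\alpha Hm^2/\epsilon^3)$ proves the theorem. ∎

## Appendix B. Properties of the regularizer

The lower bound uses the regularizer only through the next lemma. Parts (a) and (b) are versions of lemmas of Anagnostides et al. (2026a).

**Lemma B.1.** *Let $\mathcal R$ be permutation invariant, and let utilities lie in $[-1,1]$. Then $x^{(1)}$ is uniform, and for $t\ge1$:*

*(a) $\langle x^{(t+1)},\mathrm{Gap}^{(t)}\rangle\le Rt^\alpha/\eta$.*

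*(b) If $U^{(t)}[a]\ge U^{(t)}[b]$, then $x^{(t+1)}[a]\ge x^{(t+1)}[b]$.*

*(c) If $t<t_*$, then all coordinates of $x^{(t+1)}$ are below $1/4$.*

*Proof.* The minimizer of $\mathcal R$ is unique and hence uniform. For (a), compare $x^{(t+1)}$ in (1) with a pure action of zero gap. If (b) failed, swapping the two coordinates would give a second maximizer. For (c), suppose some coordinate is at least $1/4$. Comparison with the uniform strategy gives $R_0t^\alpha/\eta\le2t$, so $t\ge t_*$. ∎

## Appendix C. Proofs from Section 4

### C.1 Proof of Lemma 4.2

The constants in $O(\cdot)$ do not depend on $c$, which is chosen small at the end.

**The game.** The actions are the set $\mathcal M$ of actions of $G$, two actions $y_1,y_2$, and a set $Z$ of at least $10|\mathcal M|$ identical actions. Let $\pi_a$ be the point mass at $a$ for $a\in\mathcal M$, and let $\pi_a=x^\circ$ otherwise. Define
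$$A[a,a']=v(a)+v(a')-b(a,a')+\nu\,\pi_a^\top G\pi_{a'} .$$
With $h=1/100$, the function $v$ equals $-2h$ on $Z$, $-h-g$ on $y_1$, $-h$ on $y_2$, and $0$ on $\mathcal M$. The symmetric function $b$ equals $1/2$ between $\mathcal M$ and $Z\cup\{y_1\}$, equals $1/10$ between $Z$ and $y_2$, and is zero elsewhere.

Rescale time by setting $x(t)=x^{(\lceil t_*t\rceil)}$, $X(t)=\int_0^tx$, and $U=AX$. The subscripts $Z,1,2,\mathcal M$ on $x$ and $X$ denote total masses on $Z,y_1,y_2,\mathcal M$. Let $U_*$ be the average of $U$ under $x^\circ$, viewed as a distribution on $\mathcal M$. Up to a common additive term,
$$\begin{aligned}U_Z&=-2ht-\tfrac12X_{\mathcal M}-\tfrac1{10}X_2,&U_1&=-(h+g)t-\tfrac12X_{\mathcal M},\\U_2&=-ht-\tfrac1{10}X_Z,&U_*&=-\tfrac12(X_Z+X_1).\end{aligned} \tag{6}$$
Also $|U[a]-U_*|\le2\nu t$ for $a\in\mathcal M$.

Gaps change by at most $2$ within a round, and $R/\eta\le2\kappa t_*^{1-\alpha}$. In the rescaled units, Lemma B.1(a) therefore gives
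$$\langle x(t),\mathrm{Gap}(t)\rangle\le4\kappa t^{1-2\sigma}\qquad(t\ge1).$$
Put $\gamma(t)=\kappa t^{-\sigma}$, and call an action *dead* if its gap is at least $t^{1-\sigma}$. For $t\ge1$, dead actions carry mass at most $4\gamma(t)$, and actions with gap at least $\theta t$ carry mass at most $4\gamma(t)/\theta$.

We have $\int_1^t\gamma\le2t\gamma(t)$, and $\gamma(t)\le\nu^2$ for $t\ge t_1:=1/(50g)$. Since $U_1-U_Z\ge t/200$, it follows that $x_Z=O(\gamma(t))$ and $X_Z=O(t\gamma(t))$.

**Before $t_1$.** We show by induction on rounds that $x_{\mathcal M}\le x_Z/10$ and $x_2\le x_1$ for $t\le t_1$. Both hold in the first round. Suppose they have held up to time $t\le t_1$. Then $X_Z+X_1\ge t/2$. By Lemma B.1(c), $x_1+x_2\le1/2$ up to time $1$, so $X_Z\ge0.4\min\{t,1\}$. For $a\in\mathcal M$, (6) now gives
$$U_Z-U[a]\ge0.4(X_Z+X_1)-0.03t\ge t/10,\qquad U_1-U_2\ge X_Z/20-gt\ge0 .$$
Lemma B.1(b) completes the induction. The first inequality also gives $X_{\mathcal M}(t_1)=O(\nu^2t_1)$.

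**Transition to $\mathcal M$.** Let $t_2$ be the first time after $t_1$ at which $X_{\mathcal M}=\nu t$, and let $t_3=(1+1000\nu)t_2$. These may be infinite. For $t_1\le t\le t_3$, we have $X_{\mathcal M}(t)=O(\nu t)$.

Suppose that $t_2<\infty$, and put $D=U_*-U_2=ht-\frac12X_1-\frac25X_Z$. Just before $t_2$, we have $x_{\mathcal M}\ge\nu>4\gamma$, so some action of $\mathcal M$ is not dead. Hence $D(t_2)\ge-3\nu t_2$. We claim that
$$D(t)\ge-3\nu t_2+(t-t_2)/200\qquad(t\ge t_2). \tag{7}$$
Whenever (7) holds at time $t$, the gap of $y_1$ is at least
$$U_2-U_1+\max\{D,0\}\ge\nu t_2/2-O(\nu^2t)+\max\{D,0\}\ge\nu t/5 .$$
The last inequality uses the first term for $t\le2t_2$, and (7) for $t\ge2t_2$. So $x_1=O(\nu)$ at and slightly after $t$, and there $D'\ge h-O(\nu)\ge1/200$. Thus (7) persists. For $t\ge t_3$ it gives $D(t)\ge\nu t$, so every action outside $\mathcal M$ is dead.

**Extracting a run.** Let $\tilde X=\sum_aX[a]\pi_a$. On $\mathcal M$, the vector $U$ equals $\nu G\tilde X$ plus a common term. So any action of $\mathcal M$ that is not dead maximizes $G\tilde X(t)$ to within $t^{1-\sigma}/\nu$.

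For $t_1\le t\le t_3$, we have $\|\tilde X(t)/t-x^\circ\|_1=O(\nu)$. Such an action is then an $O(\nu)$-best response to $x^\circ$. For small $c$, it is live at time $1$ of a $\delta$-run.

For $t\ge t_3$, obtain $\hat x(t)$ from $x(t)$ by moving all dead mass to the first action of zero gap. Let $\hat X(t)=t_3x^\circ+\int_{t_3}^t\hat x$. Then
$$\|\hat X(t)-\tilde X(t)\|_1=O(\nu t_3+\kappa t^{1-\sigma}).$$
Since $\kappa t_3^{-\sigma}\le\nu^2$, every action that is not dead maximizes $G\hat X(t)$ to within $O(\nu)t_3^\sigma t^{1-\sigma}$. For small $c$, the path $\tau\mapsto\hat x(t_3\tau)$ is therefore a $\delta$-run, and these actions are live in it.

By hardness, we conclude the following for $t_1\le t\le t_3T$: every distribution on the non-dead actions of $\mathcal M$ has Nash gap at least $\nu\delta$ in $A$.

**The Nash gap.** Suppose that $x=x(t)$ has Nash gap at most $g^2$ for some $t\le T$. Apply (6) to the instantaneous utilities, with $1$ in place of $t$ and $x$ in place of $X$. Consider the three deviations that move all mass from $Z$ to $y_1$, from $y_1$ to $y_2$, and from $y_2$ to $x^\circ$. In turn, they give
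$$x_Z\le200g^2\le g,\qquad x_1\le2g,\qquad x_2\le200g^2\le g .$$
Thus $x_{\mathcal M}\ge1-4g$, which forces $t>t_1$. So $x$ is within $O(\nu^2)$, in $\ell_1$, of a distribution on the non-dead actions of $\mathcal M$. Its Nash gap is at least $\nu\delta-O(\nu^2)>g^2$, a contradiction. ∎

### C.2 Proof of Lemma 4.3

Suppress $K$, and let $\theta_i=(K+1)_+/2^i$. The definitions give
$$J_i\subset(\theta_i-3,\theta_i],\qquad\overline b_i=\lfloor\overline b_{i-1}/2\rfloor,\qquad\underline b_i=\lfloor(\min J_{i-1})/2\rfloor . \tag{8}$$
Represent $b$ by an integer in $(\theta_i-15,\theta_i+15]$. Let $f(b)=3F(b-2a)+F(c-2b)$. Let $\tilde f$ be the same expression with $F$ replaced by the non-periodic function $j\mapsto\min\{j,3j\}$.

For $b\in I_i$, both arguments lie in $[-2,5]$, so $f(b)=\tilde f(b)\ge-24$. In general, $b-2a\in(-15,21)$. If $|b-2a|\le5$, then $c-2b\in[-12,21]$, because $c-4a\in[-2,11]$. In these ranges, an integer is congruent modulo $30$ to a point of $[-5,5]$ only if it lies in that interval. So either $f(b)=\tilde f(b)$ or $f(b)\le-25$.

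It remains to examine $\tilde f$.

- If $b<\underline b_i$, then $c\ge2(b+1)$ by (8). Hence $\tilde f(b+1)-\tilde f(b)\ge3-2=1$.
- If $b\ge\overline b_i$, then $b\ge2a$ and $c\le2b+1$ by (8). Hence $\tilde f(b+1)-\tilde f(b)\le3-4=-1$.

Take $b^*=\underline b_i$ when $b<\underline b_i$, and $b^*=\overline b_i$ when $b>\overline b_i$. ∎

### C.3 Proof of Lemma 4.4

We measure scores in $\tilde G$. The constants in $O(\cdot)$ do not depend on $n$ or $r$. We use induction on $K$, maintaining three invariants at time $T_K$:

- **(I1)** $X[d_{K-1}]=T_K/r^2$.
- **(I2)** $\sum\max\{w_k,w_K\}X[d_k]\le w_KT_K/r^5$, where the sum is over the dial actions other than $d_{K-1}$ and $d_K$.
- **(I3)** The dial actions with any given label have total count at least $T_K/r^7$.

They hold for $K=-4n$ by the choice of $x^\circ$.

Call an action *permitted* if the lemma allows it to be live. Fix $t$ in period $K$, and suppose that only permitted actions were played before $t$. We show that every other action is not live at $t$. Being non-live is an open condition in time, so this proves the claims about live actions for the whole period.

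Earlier periods give $t\ge r^{3(K+4n)}$, and $r^{3\sigma}\ge16$. The tolerance for being live is thus
$$16^nt^{1-\sigma}/r\le16^{-K-3n}t/r .$$
This is always at most $w_Kt/r$. It is at most $16t/r$ when $K\ge-3n-1$.

For a non-observer $a$, let $V(a)$ be its score without the mass part and without the common contribution $\langle v,X\rangle$ of the linear terms. Within a block, differences of scores equal differences of $V$. All gear entries and gear linear terms have size at most $4^n$.

**Step 1: masses.** This step uses the quadratic argument of Blackwell (1956). Let $m_i$ be the total count of block $i$, and let $\xi=(m_i-p_it)_i$. The mass part of a score in block $i$ is $-r^216^n\langle e_i-p,\xi\rangle$. Its average over $i\sim p$ is zero.

Every $V(a)$ is at most $2\cdot4^nt$. Every block has an action with $V\ge-O((w_K+5^n)t)$. For the dial, this is $d_K$, by (I2). Compare a live action of block $i$ with the $p$-average of these actions. We obtain
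$$r^216^n\langle e_i-p,\xi\rangle\le O((w_K+5^n)t).$$
The derivative of $\frac12\|\xi\|_2^2$ is an average of $\langle e_i-p,\xi\rangle$ over live actions, and $\xi(1)=0$. We integrate over this and all earlier periods, using $\sum_{k<K}w_kT_{k+1}^2=O(w_KT_K^2)$. This gives
$$\|\xi(t)\|_2=O\Big(\frac tr\sqrt{\frac{w_K+5^n}{16^n}}\Big).$$
Hence $m_0=t/2+O(t/r)$. If $K\ge-3n-1$, then $m_i=p_it(1+O(1/r))$ for every $i$.

**Step 2: gears.** If $K=-3n-1$, all dial counts lie on actions $d_k$ with $k\le-3n$. Because of the reset part, every nonzero gear position trails position $0$ by at least $5^nt/3-4\cdot4^nt$. So only position $0$ is live, and $I_i(K)=\{0\}$.

Now let $K\ge-3n$. Since time $T_{K-1}\le t/r^3$, block $i$ has played only positions in $J_i(K)$. By Step 1, its vector of position counts is
$$p_it\,(\mu_i+O(1/r)) \tag{9}$$
in $\ell_1$, for some distribution $\mu_i$ on $J_i(K)$. Let $\mu_{n+1}$ be the point mass at $0$. This is consistent with $J_{n+1}(K)=\{0\}$, which holds because $K\le2^n$. The gear part of $V$ at position $b$ of gear $i$ is
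$$\frac{3^{i-1}t}{p_i}\Big(\mathbb E_{a\sim\mu_{i+1},\,c\sim\mu_{i-1}}\big[3F(b-2a)+F(c-2b)\big]+O(1/r)\Big).$$
By Lemma 4.3, each $b\notin I_i(K)$ trails the corresponding $b^*$ by at least $t$ in this part.

If $K<0$, then $b^*=0$, and the reset part only increases the margin. If $K\ge0$, the reset part has size at most $5^nT_{-3n+1}=O(t/r)$. In both cases $b$ is not live.

**Step 3: the dial.** Let $\phi(d)$ be $V(d)$ without the barrier. We claim:

(i) $w_Kt/3\le\phi(d_{K+1})-\phi(d_K)\le7w_Kt$.

(ii) Every other neighbor $d$ of $d_K$ has $\phi(d)\le\phi(d_K)-w_Kt/3$.

(iii) Every dial action $d$ has $\phi(d)\le\phi(d_K)+O(w_Kt)$.

The reset part is nonpositive. It vanishes on $d_K$ and $d_{K+1}$ if $K>-3n$, and otherwise has size at most $5^nt\le w_Kt/100$. The gear part has size at most $80m_1/p_1$. This is $O(w_Kt)$, by Step 1 if $K\ge-3n-1$, and because $w_K\ge n$ otherwise. The linear terms are nonpositive, and that of $d_K$ is at least $-w_K$. This proves (iii).

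If $K<0$, then $d_{K-1},d_K,d_{K+1}$ all have position $0$, and so they have the same gear part. Their successive linear terms increase by between $w_K/2$ and $w_K$. This proves (i) and (ii) in this case.

If $K\ge0$, consider the cycle positions $b\in\{K-1,K,K+1\}$. By (8), $b-2a\in[-2,5]$ for every $a\in J_1(K)$. On this interval, $F$ has increments $1$ or $3$. By (9), the successive gear parts increase by between $2t$ and $6t$, up to $O(t/r)$. The only other possible neighbor is $d_{-1}$, when $d_K=d_0$. It has the same gear part as $d_0$ and linear term $-2$. So (i) and (ii) hold here too.

Next we estimate the barriers. By (I1) and (I2), the barrier costs $d_K$ at most $w_Kt/r$. It costs $d_{K+1}$ the amount $r^2w_{K-1}T_K+O(w_Kt/r)$.

By Step 1, (I1), and (I2), we have $X[d_K]\ge T_K/3$ at time $T_K$. Hence $X[d_K]\ge t/r^2$ throughout the period, by the definition of $T_{K+1}$. So the barrier costs every $d\ne d_K$ not adjacent to $d_K$ at least $r^2w_Kt$. With (ii) and (iii), this shows that only $d_K$ and $d_{K+1}$ can be live in the dial.

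**Step 4: timing.** Since $w_K\le w_{K-1}\le2w_K$, Step 3 gives
$$\frac t3-2r^2T_K-O(t/r)\le\frac{V(d_{K+1})-V(d_K)}{w_K}\le7t-r^2T_K+O(t/r).$$
Thus $d_{K+1}$ is not live for $t\le r^2T_K/10$, and $d_K$ is not live for $t\ge10r^2T_K$.

Up to time $r^2T_K/10$, Step 1 with (I1) and (I2) gives $X[d_K]\ge t/3$. From then on,
$$r^2T_K/30\le X[d_K]\le10r^2T_K .$$
So $t\le10r^4T_K$ throughout the period, and it ends at a time $T_{K+1}\in[r^4T_K/30,\,10r^4T_K]$.

**Step 5: observers.** By (I3) and Step 4, each label has count at least $t/(10r^{11})$. Every observer therefore has score at most $(r^5-r^6/10)16^nt$. All other scores are at least $-O(r^416^nt)$. So no observer is live.

**Step 6: the invariants at $T_{K+1}$.** Invariant (I1) is the definition of $T_{K+1}$. The sum in (I2) is at most
$$w_KT_K/r^5+w_{K-1}T_K/r^2=O(w_{K+1}T_{K+1}/r^6)\le w_{K+1}T_{K+1}/r^5 .$$
Finally, $d_{K-1},d_K,d_{K+1}$ have distinct labels. Their counts are at least $T_{K+1}/(10r^6)$, $T_{K+1}/r^2$, and $T_{K+1}/3$, respectively. This gives (I3) and completes the induction. ∎
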